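\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RR}{\mathbb{R}_+^d}
\newcommand{\E}{\mathcal{E}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\GG}{\mathbb{G}}

\title[Maximal operators of Laguerre semigroups]
{A short proof of the weak type $(1,1)$ estimate for exotic and non-exotic
Laguerre semigroup maximal operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nowak, Sj\"ogren and Szarek proved that the maximal operator of the
multi-dimensional Laguerre semigroup, classical or exotic, is of weak type
$(1,1)$. We give a short proof of this theorem for its full range of
parameters. A Harnack inequality in the time variable shows that a large value
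of the semigroup persists for a certain time. The set where this happens is
then estimated by Hopf's maximal ergodic inequality and by an energy
inequality. All classical and exotic cases are treated at once, the kernel is
never split, and the resulting constant is explicit.
\end{abstract}

\maketitle

\section{Introduction}

For $\alpha\in\R$, the Laguerre operator and its natural measure on
$\R_+=(0,\infty)$ are
$$
L_\alpha=-x\frac{d^2}{dx^2}-(\alpha+1-x)\frac{d}{dx},
\qquad d\mu_\alpha(x)=x^\alpha e^{-x}\,dx .
$$
If $\alpha>-1$, the Laguerre polynomials $L_n^\alpha$ form an orthogonal basis
of eigenfunctions in $L^2(d\mu_\alpha)$, and they define the \emph{classical}
self-adjoint realization of $L_\alpha$. If $\alpha<0$, the functions
$x^{-\alpha}L_n^{-\alpha}$ form such a basis, see Hajmirzaahmad \cite{H}, and
they define the \emph{exotic} realization. For $\alpha\le-1$ only the latter is
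available, and $\mu_\alpha$ has infinite mass near the origin. Choosing one
realization on each of $d$ coordinate axes gives a semigroup $\{T_t\}$ on $\RR$.

The main theorem of Nowak, Sj\"ogren and Szarek \cite[Theorem 3.1]{NSS} states
that the maximal operator of $\{T_t\}$ is of weak type $(1,1)$. Our aim is to
give a much simpler proof of it.

The classical case goes back to Muckenhoupt \cite{Mu} for $d=1$. Higher
dimensions were treated by Dinger \cite{Di} and Sasso \cite{Sa}, with
restrictions on the parameters, and in general in \cite{NSS}. The recent paper
of Nowak \cite{No} regards the proof in \cite{NSS} as the first complete one
and builds on the result, and we know of no simpler proof in the literature.
That proof adapts the method of \cite{GMMST}, which was designed for
Sj\"ogren's theorem \cite{Sj} on the Ornstein--Uhlenbeck semigroup. The kernel
is cut into a local and a global part. The first is handled by a covering
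argument and the Hardy--Littlewood maximal theorem. The second requires bounds
for the supremum of the kernel, weighted integrals over spherical caps and a
study of level sets along rays. The exotic case then takes four more lemmas and
a second study of level sets.

None of these steps occurs below. We fix the point $x$ and let only the time
vary. Suppose that $f\ge0$ and that $T_tf(x)$ is large. Then $T_sf(x)$ stays
large for $s$ in an interval starting at $t$, whose length is comparable to the
smaller of $t$ and $1/(1+|x|)$. In the first case an ergodic average of $f$ is
large at $x$. In the second case the total time during which $T_sf(x)$ is
large, multiplied by $1+|x|$, is bounded from below. An energy estimate shows
that the integral of this product is controlled by $\|f\|_1$. The kernel
computations are one-dimensional, since logarithmic derivatives add up under
tensor products.

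Each ingredient has a history. Comparison with ergodic averages is a device of
Stein \cite[pp.~48--49]{St} and of Stein and Str\"omberg \cite{SS}. Spector and
Stockdale \cite{SpSt} recently combined such averages with partial balayage and
$L^2$ estimates in their study of the Euclidean heat maximal operator. Our
Harnack inequality is of Li--Yau type \cite{LY}; see Li and Qian \cite{LQ} for
related inequalities derived from explicit kernels. Testing a parabolic
equation with a truncation of its solution is the standard way to handle $L^1$
data, as in Boccardo and Gallou\"et \cite{BG}. The Hardy type inequality that
we use is the Laguerre version of a familiar Gaussian one. What we believe to
be new is that the last three tools together replace the whole analysis of the
global part.

Section \ref{sec:max} describes the setting, states the theorem and deduces it
from three lemmas, which are proved in Section \ref{sec:proofs}. The only facts
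taken for granted are standard properties of Laguerre polynomials and Bessel
functions. Section \ref{sec:Bes} records a by-product concerning the Bessel
semigroup.

\subsection*{Notation}
We write $\N=\{0,1,2,\ldots\}$ and $\RR=(0,\infty)^d$, and
$\langle x\rangle=x_1+\ldots+x_d$ for $x\in\R^d$. For $a\in\R$ we put
$a_+=\max(a,0)$ and $a_-=\max(-a,0)$. The norms $\|\cdot\|_p$ and the inner
product $(\cdot,\cdot)$ refer to the measure $\mu$ defined in
Section \ref{ssec:multi}.

\section{The Laguerre semigroup maximal operator}\label{sec:max}

\subsection{The classical and exotic contexts in dimension one}
\label{ssec:one}
Put $\kappa=0$ in the classical case, where $\alpha>-1$, and $\kappa=-\alpha$
in the exotic case, where $\alpha<0$. In both cases
$$
\kappa\ge0,\qquad \kappa(\kappa+\alpha)=0,\qquad \beta:=\alpha+2\kappa>-1 .
$$
Let $\breve L_n^\beta$ be the Laguerre polynomials normalized in
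$L^2(d\mu_\beta)$. The functions $\ell_n=x^\kappa\breve L_n^\beta$, $n\in\N$,
form an orthonormal basis in $L^2(d\mu_\alpha)$, and
$L_\alpha\ell_n=(n+\kappa)\ell_n$. The Hille--Hardy formula
\cite[Section 5.1]{Sz} says that for $0<r<1$
$$
\sum_{n=0}^\infty r^n\breve L_n^\beta(x)\breve L_n^\beta(y)
=\frac{(rxy)^{-\beta/2}}{1-r}\exp\Big(-\frac{r(x+y)}{1-r}\Big)
I_\beta\Big(\frac{2\sqrt{rxy}}{1-r}\Big).
$$
Take $r=e^{-t}$, multiply by $(rxy)^\kappa$, and set
$$
q=\frac{r}{1-r}=\frac1{e^t-1},\qquad z=q(1+q)xy .
$$
This gives one formula for the classical and the exotic heat kernel,
\begin{equation}\label{ker}
G_t(x,y):=\sum_{n=0}^\infty e^{-t(n+\kappa)}\ell_n(x)\ell_n(y)
=(1+q)^{\alpha+1}e^{-q(x+y)}F(z).
\end{equation}
Here, by the power series of $I_\beta$,
$$
F(z)=z^{-\alpha/2}I_\beta\big(2\sqrt z\,\big)=\sum_{k\in\kappa+\N}c_kz^k,
\qquad c_k=\frac1{\Gamma(k+1)\Gamma(k+\alpha+1)}>0 .
$$
The kernel is positive, symmetric and smooth. Since
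$F(z)=O(e^{3\sqrt z})$ on $\R_+$, it is bounded in $y$, locally uniformly in
$(x,t)$.

Integrating term by term, we get with $w=qx$
\begin{equation}\label{mass}
\int_0^\infty G_t(x,y)\,d\mu_\alpha(y)
=e^{-w}\sum_{k\in\kappa+\N}\frac{w^k}{\Gamma(k+1)}\le1 .
\end{equation}
Indeed, the middle expression equals $1$ if $\kappa=0$. If $\kappa>0$, it
vanishes at $w=0$, and its derivative telescopes to
$e^{-w}w^{\kappa-1}/\Gamma(\kappa)$, which is a probability density on $\R_+$.

\subsection{The multi-dimensional context and the maximal theorem}
\label{ssec:multi}
Fix $d\ge1$, a set $\E\subset\{1,\ldots,d\}$ of exotic axes, possibly empty,
and $\alpha\in\R^d$ such that
\begin{equation}\label{par}
\alpha_i<0\quad\text{for } i\in\E,\qquad\quad
\alpha_i>-1\quad\text{for } i\notin\E .
\end{equation}
These are exactly the hypotheses of \cite[Theorem 3.1]{NSS}. Let
$\kappa_i=-\alpha_i$ for $i\in\E$ and $\kappa_i=0$ otherwise. We denote by
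$\mu$, by $\ell_n$ with $n\in\N^d$, and by $\GG_t(x,y)$ the tensor products of
the one-dimensional measures, eigenfunctions and kernels. The self-adjoint
realization $\LL$ of $\sum_iL_{\alpha_i}$ in $L^2(d\mu)$ is defined spectrally
by $\LL\ell_n=\langle n+\kappa\rangle\ell_n$, and $T_t=\exp(-t\LL)$ is given by
$$
T_tf(x)=\int_{\RR}\GG_t(x,y)f(y)\,d\mu(y),\qquad x\in\RR,\quad t>0 .
$$
For $f\in L^1(d\mu)$ this integral converges and is continuous in $(x,t)$.
By \eqref{mass} and symmetry, $T_t1\le1$ and $\|T_tf\|_1\le\|f\|_1$.
Let $T_*f=\sup_{t>0}|T_tf|$ and
$$
N=d+\sum_{i=1}^d|\alpha_i|,\qquad
\gamma=\begin{cases}\langle\kappa\rangle,&\E\ne\emptyset,\\
1/2,&\E=\emptyset.\end{cases}
$$
Note that $N\ge1$ and $0<\gamma\le N$.

\begin{thm}\label{thm:main}
Assume \eqref{par}. Then for all $f\in L^1(d\mu)$ and $\lambda>0$
$$
\mu\big\{x\in\RR:T_*f(x)>\lambda\big\}
\le 15N\Big(1+\frac3\gamma\Big)\frac{\|f\|_1}{\lambda}.
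$$
\end{thm}

In the classical case the constant is $105N$; we do not claim that this growth
is sharp. The theorem rests on three lemmas. In all of them
$0\le f\in L^1(d\mu)\cap L^2(d\mu)$, and
$$
u_t=T_tf,\qquad V(x)=N+\langle x\rangle/4 .
$$

\begin{lem}\label{lem:Har}
For $x\in\RR$ and $0<t\le s$,
$$
u_s(x)\ge\exp\Big(-(s-t)\Big[\frac Nt+V(x)\Big]\Big)\,u_t(x).
$$
\end{lem}

\begin{lem}[Hopf--Dunford--Schwartz]\label{lem:Hopf}
Let $Af(x)=\sup_{t>0}\frac1t\int_0^tu_s(x)\,ds$. Then
$\mu\{Af>\lambda\}\le\|f\|_1/\lambda$ for $\lambda>0$.
\end{lem}

\begin{lem}\label{lem:time}
Let $\Theta(x)$ be the Lebesgue measure of $\{t>0:u_t(x)>2\}$. If
$\E=\emptyset$, assume that $\|f\|_1\le\mu(\RR)/2$. Then
$$
\int_{\RR}V\,\Theta\,d\mu\le\frac{3N}{\gamma}\,\|f\|_1 .
$$
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By positivity of the kernel and monotone convergence, we may take $f$
non-negative and bounded, hence in $L^2(d\mu)$. By homogeneity we may take
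$\lambda=15$. If $\E=\emptyset$ and $\|f\|_1>\mu(\RR)/2$, the estimate is
trivial. So all three lemmas apply.

Suppose that $u_t(x)>15$ for some $t>0$, and let
$$
\tau=\min\big(t/N,\,1/V(x)\big).
$$
Lemma \ref{lem:Har} gives $u_s(x)>15e^{-2}>2$ for $t\le s\le t+\tau$.
If $\tau=t/N$, then
$$
Af(x)>\frac{2\tau}{t+\tau}=\frac2{N+1}\ge\frac1N .
$$
If $\tau=1/V(x)$, then $V(x)\Theta(x)\ge1$. Hence, by Lemmas \ref{lem:Hopf}
and \ref{lem:time},
$$
\mu\{T_*f>15\}\le\mu\{Af>1/N\}+\int_{\RR}V\,\Theta\,d\mu
\le N\Big(1+\frac3\gamma\Big)\|f\|_1,
$$
which is the assertion for $\lambda=15$.
\end{proof}

\section{Proofs of Lemmas \ref{lem:Har}--\ref{lem:time}}\label{sec:proofs}

\subsection{The Harnack inequality}

\begin{proof}[Proof of Lemma \ref{lem:Har}]
We first work in dimension one, with the notation of Section \ref{ssec:one}.
The quantity $m=zF'(z)/F(z)$ is the mean of $k$ under the probability weights
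$c_kz^k/F(z)$, $k\in\kappa+\N$. The product $k(k+\alpha)c_k$ equals $0$ for
$k=\kappa$ and $c_{k-1}$ for $k>\kappa$, so the mean of $k(k+\alpha)$ is $z$.
Jensen's inequality gives $m(m+\alpha)\le z$, a form of a classical bound for
$I_\beta'/I_\beta$. Consequently
\begin{equation}\label{mean}
m\le\sqrt z+\alpha_- ,
\end{equation}
for otherwise both $m$ and $m+\alpha$ would exceed $\sqrt z$.

Since $\partial_tq=-q(1+q)$ and $\partial_tz=-(1+2q)z$, formula \eqref{ker}
yields
$$
-\partial_t\log G_t(x,y)=(\alpha+1)q-q(1+q)(x+y)+(1+2q)m .
$$
By the inequality between the geometric and arithmetic means,
$$
(1+2q)\sqrt z\le\Big(q+\frac12\Big)^2x+q(1+q)y=q(1+q)(x+y)+\frac x4 .
$$
Thus $y$ drops out. Using \eqref{mean}, $\alpha+2\alpha_-=|\alpha|$ and
$q\le1/t$, we obtain
$$
-\partial_t\log G_t(x,y)\le(1+|\alpha|)q+\alpha_-+\frac x4
\le(1+|\alpha|)\Big(\frac1t+1\Big)+\frac x4 .
$$
In dimension $d$, summing over the coordinates gives
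$-\partial_t\log\GG_t(x,y)\le N/t+V(x)$. Integrate this from $t$ to $s$,
exponentiate, and integrate against $f(y)\,d\mu(y)$.
\end{proof}

\subsection{The ergodic averages}
Lemma \ref{lem:Hopf} is a case of the maximal ergodic theorem
\cite[Section VIII.7]{DS}, which holds for every submarkovian symmetric
semigroup. For completeness we recall a version of Garsia's argument \cite{Ga}.

\begin{proof}[Proof of Lemma \ref{lem:Hopf}]
Fix $h>0$, and let $w_0=0$ and $w_{n+1}=(f-\lambda+T_hw_n)_+$. These functions
are integrable and increase with $n$. Integrating the inequality
$\lambda\chi_{\{w_{n+1}>0\}}+w_{n+1}\le f+T_hw_n$, we get
$$
\lambda\,\mu\{w_{n+1}>0\}\le\|f\|_1+\|w_n\|_1-\|w_{n+1}\|_1\le\|f\|_1 .
$$
Since $T_h1\le1$, induction gives $w_n\ge\sum_{k=0}^{n-1}u_{kh}-n\lambda$,
where $u_0=f$. So the set $E_h$ on which $\sum_{k=0}^{n-1}u_{kh}>n\lambda$ for
some $n$ has measure at most $\|f\|_1/\lambda$. The function
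$s\mapsto u_s(x)$ is non-negative and continuous on $\R_+$. Hence, by passing
to Riemann sums, each $x$ with $Af(x)>\lambda$ lies in $E_h$ for all small $h$.
Now apply Fatou's lemma along $h=1/j$, $j\to\infty$.
\end{proof}

\subsection{The energy estimate}

\begin{proof}[Proof of Lemma \ref{lem:time}]
For real $v\in L^2(d\mu)$ define the energy
\begin{equation}\label{Q}
Q(v)=\sum_{n\in\N^d}\langle n+\kappa\rangle\,(v,\ell_n)^2
=\lim_{h\to0^+}\frac{(v-T_hv,v)}h\in[0,\infty];
\end{equation}
the second equality holds by monotone convergence. Let
$$
\psi(r)=\min\big((r-1)_+,1\big),\qquad v_t=\psi(u_t).
$$
Then $0\le v_t\le u_t$, and $v_t=1$ where $u_t>2$. By Tonelli's theorem,
$$
\int V\,\Theta\,d\mu\le\int_0^\infty\!\!\int Vv_t^2\,d\mu\,dt .
$$
It is therefore enough to prove the two inequalities
\begin{equation}\label{two}
\int Vv_t^2\,d\mu\le\frac{3N}\gamma\,Q(v_t),\qquad\qquad
\int_0^\infty Q(v_t)\,dt\le\|f\|_1 .
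\end{equation}

\medskip
\noindent\textbf{The first inequality.}
Let $v$ be a finite real linear combination of the $\ell_n$. Integration by
parts gives
$$
Q(v)=\sum_i\int x_i(\partial_iv)^2\,d\mu,\qquad
\int x_i\,\partial_i(v^2)\,d\mu=\int(x_i-\alpha_i-1)v^2\,d\mu .
$$
There are no boundary terms. Indeed, $v$ is $x_i^{\kappa_i}$ times a polynomial
in $x_i$, so as $x_i\to0$ both $x_i^{\alpha_i+1}v\,\partial_iv$ and
$x_i^{\alpha_i+1}v^2$ are $O(x_i^{\alpha_i+1})$ for $i\notin\E$ and
$O(x_i^{-\alpha_i})$ for $i\in\E$. Expanding the square, we find
$$
0\le\sum_i\int x_i(2\partial_iv-v)^2\,d\mu
=4Q(v)+2\big(\langle\alpha\rangle+d\big)\|v\|_2^2
-\int\langle x\rangle v^2\,d\mu .
$$
Since $\langle\alpha\rangle+d\le N$, this implies the Hardy type inequality
\begin{equation}\label{Hardy}
\int Vv^2\,d\mu\le Q(v)+\frac{3N}2\|v\|_2^2 .
\end{equation}
It extends to all real $v\in L^2(d\mu)$ by Fatou's lemma, applied to an almost
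everywhere convergent sequence of partial sums of the expansion of $v$.

Next, $\gamma\|v_t\|_2^2\le Q(v_t)$. For $\E\ne\emptyset$ this holds because
$\gamma$ is the smallest eigenvalue. For $\E=\emptyset$ we have
$\ell_0^2=1/\mu(\RR)$ and
$$
\mu\{v_t\ne0\}=\mu\{u_t>1\}\le\|f\|_1\le\mu(\RR)/2 .
$$
So $(v_t,\ell_0)^2\le\|v_t\|_2^2/2$ by the Cauchy--Schwarz inequality. All
eigenvalues with $n\ne0$ are at least $1$, whence
$Q(v_t)\ge\|v_t\|_2^2/2$. Inserting this bound in \eqref{Hardy} and using
$\gamma\le N$, we get the first inequality in \eqref{two}.

\medskip
\noindent\textbf{The second inequality.}
Fix $t>0$ and write $v=v_t$ and $w=u_t-v_t$. Both are non-negative and
non-decreasing functions of $u_t$, so that
$$
v(x)w(y)+v(y)w(x)\le v(x)w(x)+v(y)w(y).
$$
Integrate this against $\GG_h(x,y)\,d\mu(x)\,d\mu(y)$. By symmetry and
$T_h1\le1$, we get $(T_hw,v)\le(w,v)$, that is,
$(v-T_hv,v)\le(u_t-T_hu_t,v)$. As $u_t$ lies in the domain of $\LL$, dividing
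by $h$ and using \eqref{Q} gives
\begin{equation}\label{Markov}
Q(v_t)\le(\LL u_t,v_t).
\end{equation}

Now let $\Psi(r)=\int_0^r\psi$ and $H(t)=\int\Psi(u_t)\,d\mu$. Since
$0\le\Psi(r)\le r$ for $r\ge0$, we have $0\le H\le\|f\|_1$. Since $\psi$ is
$1$-Lipschitz,
$$
\big|H(s)-H(t)-(u_s-u_t,v_t)\big|\le\tfrac12\|u_s-u_t\|_2^2 .
$$
The map $t\mapsto u_t\in L^2(d\mu)$ is continuously differentiable on $\R_+$,
with derivative $-\LL u_t$. Thus $H'(t)=-(\LL u_t,v_t)$, and \eqref{Markov}
shows that
$$
\int_0^\infty Q(v_t)\,dt\le-\int_0^\infty H'(t)\,dt\le\|f\|_1 .
$$
This establishes \eqref{two} and the lemma.
\end{proof}

With the three lemmas in hand, the proof of Theorem \ref{thm:main} is complete.

\section{A remark on the Bessel context}\label{sec:Bes}

The Bessel theorem \cite[Theorem 4.1]{NSS} comes out of the same computation
and needs no energy estimate. Under \eqref{par}, the Bessel semigroup acts on
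$\RR$ with the measure $\prod_ix_i^{2\alpha_i+1}\,dx$. Its kernel is a tensor
product of the one-dimensional kernels
$$
W_t(x,y)=2(4t)^{-\alpha-1}e^{-(x^2+y^2)/(4t)}F(z),\qquad
z=\Big(\frac{xy}{4t}\Big)^2 .
$$
The integral of $W_t(x,y)$ against $y^{2\alpha+1}\,dy$ is the middle expression
in \eqref{mass} with $w=x^2/(4t)$. So the proof of Lemma \ref{lem:Hopf} applies
unchanged. By \eqref{mean},
$$
-t\,\partial_t\log W_t(x,y)=\alpha+1-\frac{x^2+y^2}{4t}+2m\le1+|\alpha| ,
$$
and Lemma \ref{lem:Har} holds with $V$ replaced by $0$. Taking $\tau=t/N$, we
see that for $f\ge0$ the maximal function is at most $e(N+1)Af$. The Bessel
semigroup maximal operator is therefore of weak type $(1,1)$, with constant at
most $e(N+1)$.

\end{document}
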